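# Every supercompact cardinal is Laver indestructible in an inner model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apter, Gitman and Hamkins proved that if $\kappa$ is supercompact, then some larger ordinal is indestructibly supercompact in an inner model. They asked whether $\kappa$ itself must be, and proved this under a hypothesis of greater consistency strength. We answer their question positively in ZFC. The inner model can be closed under $\theta$-sequences for any given $\theta<\kappa$, and $\kappa$ is its least strongly compact cardinal. We also remove the extra hypothesis from their theorems on the least measurable cardinal and on level by level inequivalence.

## 1. Introduction

An *inner model* is a transitive class model of ZFC containing all ordinals. Those constructed here are definable from set parameters. A supercompact cardinal $\kappa$ is *indestructible* if it remains supercompact after every ${<}\kappa$-directed closed forcing. Laver [L] showed that indestructibility can be forced.

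### Previous results

Apter, Gitman and Hamkins [AGH] proved the following. Theorem numbers refer to the arXiv version.

1. If $\kappa$ is supercompact, then for every $\theta$ there is an inner model, closed under $\theta$-sequences, with an indestructible supercompact cardinal (Theorems 8 and 12). That cardinal is an image $j(\kappa)>\kappa$.
2. If $\kappa$ is ${<}\delta$-supercompact for a weakly iterable $\delta>\kappa$, then $\kappa$ itself is indestructibly supercompact in an inner model (Theorem 22). In another inner model, $\kappa$ is supercompact and is the least strongly compact cardinal (Theorem 31(4)).
3. If $\kappa$ is ${<}\delta$-strongly compact for a weakly iterable $\delta>\kappa$, then in an inner model $\kappa$ is strongly compact and is the least measurable cardinal (Theorem 31(1)).
4. If GCH holds and $\kappa$ is $\delta$-supercompact for a weakly iterable $\delta>\kappa$, then in an inner model $\kappa$ is supercompact, and GCH and level by level inequivalence hold (Theorem 32(2)).

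Here $\delta$ is *weakly iterable* if $V_\delta$ belongs to a transitive model of $\mathrm{ZFC}^-$ carrying an iterable ultrafilter on $\delta$. This implies $V_\delta\models\mathrm{ZFC}$, so the hypothesis of (2) has strictly greater consistency strength than a supercompact cardinal. *Level by level inequivalence* says that every measurable cardinal that is not supercompact is, for some $\lambda$, $\lambda$-strongly compact but not $\lambda$-supercompact.

In Section 2 of [AGH] the authors ask "whether every supercompact cardinal $\kappa$ is itself indestructibly supercompact in an inner model", and leave this open. I know of no later answer, and of no later improvement of (1)–(4).

### New results

**Theorem A.** *Let $\kappa$ be supercompact and let $\theta<\kappa$ be an infinite cardinal. There is an inner model $W$, with $W^\theta\subseteq W$ and $(\kappa^+)^W=\kappa^+$, in which $\kappa$ is indestructibly supercompact and is the least strongly compact cardinal.*

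**Theorem B.** *If $\kappa$ is strongly compact, there is an inner model in which $\kappa$ is strongly compact and is the least measurable cardinal.*

**Theorem C.** *If $\kappa$ is supercompact, there is an inner model in which $\kappa$ is supercompact and level by level inequivalence holds. If GCH holds in $V$, it also holds in this model.*

These theorems imply (2)–(4). Indeed, iterating a weakly iterable $\delta$ through the ordinals gives an inner model elementarily extending $V_\delta$, and we can apply the theorems there.

Theorem A is sharp in three respects.

* **The hypothesis.** An ordinal is supercompact in some inner model if and only if it is indestructibly supercompact in some inner model.
* **The cardinal.** If an ordinal below $\kappa$ is supercompact in an inner model $W$, then $W\cap V_\kappa$ is a set model of ZFC with a supercompact cardinal. By Gödel's theorem, one supercompact cardinal cannot prove that this happens, unless it is inconsistent.
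* **The closure.** If GCH holds and $W^{<\kappa}\subseteq W$, then $W$ satisfies GCH below $\kappa$. Adding $\kappa^{++}$ Cohen subsets of $\kappa$ over $W$ then destroys the measurability of $\kappa$.

The questions of [AGH] about obtaining inner models of GCH, PFA or $V=\mathrm{HOD}$ from one supercompact cardinal are not settled here.

### Method and credits

As in [AGH], we use well-founded Boolean ultrapowers [HS]. The ultrafilter used in [AGH] is $\kappa$-complete and moves $\kappa$. We build a new $\kappa$-c.c. indestructibility preparation, carrying a $\theta^+$-complete ultrafilter whose Boolean ultrapower fixes $\kappa$.

The limit in Lemma 2 is an algebraic form of Magidor's iteration [M]. Mixing such limits with direct limits is suggested by Gitik's Easton support iterations [G], and we use lottery sums as in [H]. The main step is to carry complete ultrafilters through the direct limits (Proposition 4). It builds on the argument of Hamkins and Seabold presented in [AGH, Theorem 10]. The final lifting argument is Laver's.

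Theorems B and C use a simpler iteration. The forcing for Theorem B is essentially Magidor's. Generic filters for such forcings over iterated ultrapowers are studied in [F], [FH], [K] and [BG]. Theorem C uses a "trial by fire" in the style of [AH]. Apter [A] proved that level by level inequivalence is consistent relative to one supercompact cardinal. For standard facts about forcing and lifting embeddings, see [C].

## 2. Retractions and limits

An *algebra* is a complete Boolean algebra with $0\ne1$, and $\mathrm{RO}(P)$ is the completion of a poset $P$. Write $A\lessdot B$ if $A$ is a complete subalgebra of $B$. In that case $\pi_A(b)$, or just $\pi(b)$, is the least element of $A$ above $b$. This projection preserves joins, and $\pi(a\wedge b)=a\wedge\pi(b)$ for $a\in A$.

A Boolean homomorphism is *$\nu$-complete* if it preserves joins of fewer than $\nu$ elements. A *$\nu$-retraction* of $B$ onto $A$ is a $\nu$-complete homomorphism $B\to A$ that is the identity on $A$. Write
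$$A\lessdot_\nu B$$
if $A\lessdot B$ and for every nonzero $b\in B$ there is a $\nu$-retraction $h:B\to A$ with $h(b)\ne0$. Composing retractions shows that $\lessdot_\nu$ is transitive.

An element $q\in B$ *reduces* $X\subseteq B$ to $A$ if for every $x\in X$ there is $a\in A$ with $q\wedge x=q\wedge a$. We say that $B$ *adds no subsets of $\mu$ over $A$* if $B$ forces every subset of $\mu$ to lie in $V[\dot G\cap A]$. Equivalently, every $X\subseteq B$ of size at most $\mu$ is reduced to $A$ by a dense set of conditions.

**Lemma 1.** *Let $A\lessdot B$, and let $b\in B$ be nonzero.*

*(a) If $A\lessdot_\nu B$, then some $\nu$-retraction satisfies $h(b)=\pi(b)$.*

*(b) If $A\lessdot_\nu B$ and $\mu<\nu$, then $B$ adds no subsets of $\mu$ over $A$.*

*(c) Suppose $B$ adds no subsets of $\mu$ over $A$, and $X\subseteq B$ has size at most $\mu$. Then some $q$ reduces $X$ to $A$ and satisfies $\pi(q)=1$ and $q\wedge b\neq0$.*

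*Proof.* (a) Consider the nonzero $a\in A$ for which some $\nu$-retraction $h$ satisfies $a\wedge h(b)=a\wedge\pi(b)$. These are dense in $A$. Indeed, if $a\wedge b=0$, any retraction works for $a$. Otherwise choose $h$ with $h(a\wedge b)\ne0$ and pass to $a\wedge h(b)$, noting that $h(b)\le\pi(b)$. Take a maximal antichain of such elements $a_k$, with witnesses $h_k$, and put $h(x)=\bigvee_k(a_k\wedge h_k(x))$.

(b) Let $|X|\le\mu$ and $p\ne0$. Choose a $\nu$-retraction with $h(p)\ne0$, and put
$$q=p\wedge\bigwedge_{x\in X}(x\leftrightarrow h(x)).$$
Then $q$ reduces $X$, and $q\ne0$ because $h(q)=h(p)$.

(c) Choose a nonzero $q_0\le b$ reducing $X$. Extend $\{q_0\}$ to a maximal family $\{q_k\}$ of nonzero elements that reduce $X$ and have pairwise disjoint projections. By density, these projections form a maximal antichain in $A$. Put $q=\bigvee_kq_k$. If $q_k\wedge x=q_k\wedge a_k$ for each $k$, then $q\wedge x=q\wedge\bigvee_k(\pi(q_k)\wedge a_k)$. ∎

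A *chain* is a sequence of algebras with $B_\alpha\lessdot B_\beta$ for $\alpha<\beta$. Each chain will come with a nondecreasing function $\nu$ from its indices to the uncountable cardinals. A *system* on a set $I$ of indices is a family of $\nu(\alpha)$-retractions
$$h_{\alpha\beta}:B_\beta\to B_\alpha\qquad(\alpha\le\beta\text{ in }I)$$
such that $h_{\alpha\beta}\circ h_{\beta\rho}=h_{\alpha\rho}$.

Let $\langle B_\alpha:\alpha<\gamma\rangle$ be a chain of limit length, and let $h$ be a system on an unbounded set $I\subseteq\gamma$. Define
$$L(h)=\Big\{x\in\prod_{\alpha\in I}B_\alpha:\ h_{\alpha\beta}(x_\beta)=x_\alpha\text{ for all }\alpha\le\beta\text{ in }I\Big\}.$$
This is a Boolean algebra under the coordinatewise operations. Every coherent tail determines a unique element of $L(h)$, and the order is determined on any tail. Identify $b\in B_\alpha$ with the element whose coordinates are eventually $b$.

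**Lemma 2.**

*(a) $L(h)$ is complete, and $B_\alpha\lessdot L(h)$ for all $\alpha<\gamma$.*

*(b) For $\alpha\in I$, the map $x\mapsto x_\alpha$ is a $\nu(\alpha)$-retraction.*

*(c) If $x\in L(h)$ has decreasing coordinates, then the meet $m=\bigwedge_{\beta\in I}x_\beta$, computed in $L(h)$, satisfies $m_\alpha=x_\alpha$ for all $\alpha\in I$.*

*(d) If $B_\alpha\lessdot_{\nu(\alpha)}B_\beta$ for all $\alpha\le\beta<\gamma$, then $B_\alpha\lessdot_{\nu(\alpha)}L(h)$ for all $\alpha<\gamma$.*

*Proof.* (a) Let $Y\subseteq L(h)$, and let $Z$ be its set of upper bounds in $L(h)$. Call $s\in\prod_{\alpha\in I}B_\alpha$ *subcoherent* if $s_\alpha\le h_{\alpha\beta}(s_\beta)$ whenever $\alpha\le\beta$. Let $s$ be the coordinatewise join of all subcoherent sequences lying below every member of $Z$. Then $s$ is the largest such sequence, and it lies above every member of $Y$. Put
$$t_\alpha=\bigvee_{\rho\ge\alpha}h_{\alpha\rho}(s_\rho).$$
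The terms of this join increase with $\rho$. Hence, for $\alpha\le\beta$,
$$h_{\alpha\beta}(t_\beta)\ \ge\ \bigvee_{\rho\ge\beta}h_{\alpha\rho}(s_\rho)\ =\ t_\alpha .$$
So $t$ is subcoherent. It also lies below every member of $Z$, and therefore $t\le s$. It follows that $h_{\alpha\beta}(s_\beta)=s_\alpha$ for all $\alpha\le\beta$. Thus $s\in L(h)$, and $s$ is the join of $Y$.

If $Y\subseteq B_\alpha$ has join $b$ in $B_\alpha$, then any upper bound $z\in L(h)$ of $Y$ has $z_\beta\ge b$ for all $\beta\in I\setminus\alpha$. So $B_\alpha\lessdot L(h)$.

(b) If $|Y|<\nu(\alpha)$, the coordinatewise join of $Y$ is coherent from $\alpha$ on, because $\nu$ is nondecreasing. This tail determines the join of $Y$ in $L(h)$.

(c) In $L(h)$ we have $x\le x_\beta$ for every $\beta\in I$. So $x\le m\le x_\alpha$. Now take $\alpha$-th coordinates.

(d) If $x\ne0$, then $x_\beta\ne0$ for some $\beta\in I\setminus\alpha$. Follow the $\beta$-th coordinate map by a $\nu(\alpha)$-retraction $B_\beta\to B_\alpha$ that does not send $x_\beta$ to $0$. ∎

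We use the following facts from [HS]; see also [AGH, Theorems 10 and 11]. Let $U$ be an ultrafilter on an algebra $B$, closed under countable meets. The quotient $V^B/U$ is well-founded and set-like, and its transitive collapse $W$ is an inner model. Łoś's theorem holds:
$$W\models\varphi([\tau]_U)\iff[\![\varphi(\tau)]\!]\in U.$$
The map $j(x)=[\check x]_U$ is an elementary embedding of $V$ into an inner model $M\subseteq W$.

**Lemma 3.** *Let $\kappa$ be inaccessible. Let $\langle B_\alpha:\alpha\le\kappa\rangle$ be a chain with $B_0=\{0,1\}$ and $|B_\alpha|<\kappa$ for $\alpha<\kappa$, and let $h$ be a system on $\kappa+1$. Assume $\nu(0)>\theta\ge\omega$ and $\nu(\alpha)\ge\alpha$ for all $\alpha$. Assume also that either*

*(i) $B_\kappa$ is $\kappa$-c.c., or*

*(ii) $B_\kappa=L(h\restriction\kappa)$ and the $h_{\alpha\kappa}$ are the coordinate maps.*

*Then there is an inner model $W$, with $W^\theta\subseteq W$ and $(\kappa^+)^W=\kappa^+$, that satisfies $\varphi(\kappa)$ whenever $B_\kappa$ forces $\varphi(\check\kappa)$.*

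*Proof.* Let $U=h_{0\kappa}^{-1}(1)$, and let $W,M,j$ be as above. Since $U$ is closed under meets of size $\theta$, the map $j$ fixes every ordinal $\le\theta$. Given names $\tau_\xi$ for $\xi<\theta$, the canonical name for their sequence therefore represents $\langle[\tau_\xi]_U:\xi<\theta\rangle$. So $W^\theta\subseteq W$.

It now suffices to prove $j(\kappa)=\kappa$. Łoś's theorem then gives the assertion about $\varphi$, and
$$\kappa^+\le j(\kappa^+)=(\kappa^+)^M\le(\kappa^+)^W\le\kappa^+.$$

First, $j(\kappa)=\sup_{\beta<\kappa}j(\beta)$. Let $\tau$ name an ordinal below $\kappa$, and put $b_\beta=[\![\tau<\check\beta]\!]$. We need some $b_\beta\in U$ with $\beta<\kappa$. In case (i), some $b_\beta$ equals $1$. In case (ii), for each $\alpha<\kappa$ the increasing sequence $\langle h_{\alpha\kappa}(b_\beta):\beta<\kappa\rangle$ has an eventual value $y_\alpha$, since $|B_\alpha|<\kappa$. The sequence $y$ belongs to $L(h\restriction\kappa)$ and bounds all the $b_\beta$, so $y=1$. In particular $y_0=1$, as needed.

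Second, $j(\beta)<\kappa$ for $0<\beta<\kappa$. Fix $\alpha<\kappa$ with $\nu(\alpha)>\beta$. Let $\tau$ name an ordinal below $\beta$, and put $a_\xi=[\![\tau=\check\xi]\!]$. The elements $h_{\alpha\kappa}(a_\xi)$, for $\xi<\beta$, are disjoint and have join $1$. They define a $B_\alpha$-name $\sigma$ for an ordinal below $\beta$, and
$$[\![\tau=\sigma]\!]=\bigvee_{\xi<\beta}\big(a_\xi\wedge h_{\alpha\kappa}(a_\xi)\big).$$
The map $h_{\alpha\kappa}$ sends this value to $1$, so it lies in $U$. Hence $|j(\beta)|\le|B_\alpha|^{|\beta|}<\kappa$. ∎

## 3. The preparation

Fix a supercompact $\kappa$ and an infinite cardinal $\theta<\kappa$. An *$\eta$-supercompactness embedding* for $\delta$ is an elementary $i:V\to N$ with critical point $\delta$, $i(\delta)>\eta$ and $N^\eta\subseteq N$.

By [L] there is a function $\ell:\kappa\to V_\kappa$ with the following property. Whenever $\eta\ge\kappa$ and $x\in H_{\eta^+}$, some $\eta$-supercompactness embedding for $\kappa$ satisfies $i(\ell)(\kappa)=x$.

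For $\alpha<\kappa$, let $\nu(\alpha)$ be the least cardinal greater than $\theta$, $\alpha$, and $\operatorname{rank}(\ell(\beta))$ for every $\beta\le\alpha$. Thus $\nu(\alpha)<\kappa$. Put $\nu(\kappa)=\kappa$.

We define a chain $\langle B_\gamma:\gamma<\kappa\rangle$ of algebras of size less than $\kappa$. At each step we pass to an isomorphic copy whose underlying set is an ordinal and which literally extends the earlier algebras.

Let $B_0=\{0,1\}$ and $B_{\gamma+1}=B_\gamma$. For limit $\gamma\le\kappa$, let $P_\gamma$ be the poset of nonzero elements of $\bigcup_{\alpha<\gamma}B_\alpha$. Call a limit ordinal $\gamma<\kappa$ *active* if:

* **(A1)** $\gamma$ is inaccessible, and $|B_\alpha|,\nu(\alpha)<\gamma$ for all $\alpha<\gamma$;
* **(A2)** $\ell(\gamma)=(\dot Q,\eta)$, where $\eta$ is an ordinal and $\dot Q$ is a $P_\gamma$-name for a poset that is forced to add no bounded subsets of $\gamma$;
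* **(A3)** $\gamma$ is $\mu$-supercompact, where $\mu=\max(\gamma,|\mathrm{RO}(P_\gamma*\dot Q)|)$.

For limit $\gamma<\kappa$, define
$$B_\gamma=\begin{cases}\mathrm{RO}(P_\gamma*\dot Q)&\text{if $\gamma$ is active,}\\[2pt] \prod_hL(h)&\text{otherwise.}\end{cases}$$
The product ranges over **all** systems $h$ on unbounded subsets of $\gamma$, and the earlier algebras are embedded diagonally. As a forcing, it is the lottery sum of the algebras $L(h)$. The induction below shows that at least one such system exists.

In both cases $B_\alpha\lessdot B_\gamma$ for $\alpha<\gamma$. In the inactive case this follows from Lemma 2(a). In the active case, joins in $B_\alpha$ remain joins in the union of the chain, so $B_\alpha\lessdot\mathrm{RO}(P_\gamma)\lessdot B_\gamma$.

**Proposition 4.** *For every $\gamma<\kappa$:*

* $(\mathrm I_\gamma)$ *$B_\alpha\lessdot_{\nu(\alpha)}B_\gamma$ for all $\alpha\le\gamma$.*
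* $(\mathrm{II}_\gamma)$ *If $\gamma$ is a limit ordinal, every system on an unbounded set $I\subseteq\gamma$ extends to a system on $I\cup\{\gamma\}$.*

We prove this by induction, simultaneously with the construction. We will use the following observation. If the domain of a system has a largest element $\beta$, and $g:B_\rho\to B_\beta$ is a $\nu(\beta)$-retraction with $\rho>\beta$, then putting $h_{\alpha\rho}=h_{\alpha\beta}\circ g$ extends the system to the index $\rho$. Consequently, recursion gives:

$$\text{If (I) and (II) hold below }\gamma\le\kappa,\text{ then there is a system on }\gamma.\tag{1}$$

We first analyze direct limits.

**Lemma 5.** *Suppose $\delta\le\kappa$ satisfies (A1), and (I) and (II) hold below $\delta$. If $\alpha<\delta$ and $\mu<\nu(\alpha)$ is an infinite cardinal, then $\mathrm{RO}(P_\delta)$ adds no subsets of $\mu$ over $B_\alpha$.*

*Proof.* Let $\{c_\xi:\xi<\mu\}\subseteq\mathrm{RO}(P_\delta)$ and $p_0\in P_\delta$. Choose $\beta_0<\delta$ above $\alpha$ and $\mu$ with $p_0\in B_{\beta_0}$. We construct

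* a continuous increasing sequence $\langle\beta_\xi:\xi\le\mu\rangle$ below $\delta$,
* a decreasing sequence of elements $p_\xi\in B_{\beta_\xi}$, and
* a system $h$ on $\{\beta_\xi:\xi\le\mu\}$ with $h_{\beta_\xi\beta_\zeta}(p_\zeta)=p_\xi$ for $\xi\le\zeta$.

The last requirement ensures that every $p_\xi$ is nonzero.

*Successor step.* Let $\pi$ be the projection to $B_{\beta_\xi}$. Consider the $q\in P_\delta$ below $p_\xi$ that lie below $c_\xi$ or below $\neg c_\xi$. Their projections are dense below $p_\xi$ in $B_{\beta_\xi}$. Choose such elements $q_k$ whose projections form a maximal antichain below $p_\xi$. There are fewer than $\delta$ of them, so they all lie in some $B_{\beta_{\xi+1}}$ with $\beta_\xi<\beta_{\xi+1}<\delta$.

Put $p_{\xi+1}=\bigvee_kq_k$. Then $\pi(p_{\xi+1})=p_\xi$, and
$$p_{\xi+1}\wedge c_\xi=p_{\xi+1}\wedge\bigvee\{\pi(q_k):q_k\le c_\xi\}.\tag{2}$$
By (I) and Lemma 1(a), some $\nu(\beta_\xi)$-retraction $B_{\beta_{\xi+1}}\to B_{\beta_\xi}$ sends $p_{\xi+1}$ to $p_\xi$. Use it to extend the system.

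*Limit step $\zeta\le\mu$.* The ordinal $\beta_\zeta=\sup_{\xi<\zeta}\beta_\xi$ has cofinality at most $\mu<\beta_0$. It is singular, and hence inactive. The system $h$ built so far therefore indexes a factor $L(h)$ of $B_{\beta_\zeta}$. Extend the system by projecting to this factor and then taking coordinates. Let $p_\zeta=\bigwedge_{\xi<\zeta}p_\xi$ in $B_{\beta_\zeta}$. Lemma 2(c) gives $h_{\beta_\xi\beta_\zeta}(p_\zeta)=p_\xi$.

By (2), the condition $p_\mu\le p_0$ reduces $\{c_\xi:\xi<\mu\}$ to $B_{\beta_\mu}$. By density, every subset of $\mu$ in an extension by $P_\delta$ lies in the extension by some $B_\beta$ with $\alpha\le\beta<\delta$. Now apply $(\mathrm I_\beta)$ and Lemma 1(b). ∎

*Proof of Proposition 4.* The zero and successor cases are immediate.

**Inactive limits.** By (1), the product defining $B_\gamma$ has at least one factor. Projection to a factor is a complete homomorphism that fixes the earlier algebras. A nonzero element is nonzero in some factor, so Lemma 2(d) gives $(\mathrm I_\gamma)$. For $(\mathrm{II}_\gamma)$, project to the factor indexed by the given system and use Lemma 2(b).

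**Active limits.** Let $\delta$ be active, and put $\mu=\max(\delta,|B_\delta|)$. By (A3), there is a $\mu$-supercompactness embedding $i:V\to N$ for $\delta$. Write
$$i(\langle B_\alpha:\alpha\le\delta\rangle)=\langle B^*_\alpha:\alpha\le i(\delta)\rangle,\qquad\nu^*=i(\nu).$$
By (A1), $B^*_\alpha=B_\alpha$ and $\nu^*(\alpha)=\nu(\alpha)$ for $\alpha<\delta$.

By the induction hypothesis and elementarity, $N$ satisfies (I) and (II) for the starred chain at every index below $i(\delta)$. In particular, it satisfies them at $\delta$ and at $\mu$. The algebra $B^*_\delta$ may differ from $B_\delta$, but the following claim lets us transfer these properties.

Throughout, joins in starred algebras are computed in $N$. Since $N^\mu\subseteq N$, a homomorphism that is $\rho$-complete in $N$, where $\rho\le\delta$, is also $\rho$-complete in $V$.

*Claim. For every nonzero $b\in B_\delta$ there is a $\delta$-complete homomorphism $f:B_\delta\to B^*_\delta$ that fixes $\bigcup_{\alpha<\delta}B_\alpha$ pointwise and satisfies $f(b)\ne0$.*

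By Lemma 5 and (A2), for every infinite cardinal $\rho<\delta$ the algebra $B_\delta$ adds no subsets of $\rho$ over $B_\rho$. So in $N$, the algebra $i(B_\delta)$ adds no subsets of $\mu$ over $B^*_\mu$.

The set $i[B_\delta]$ belongs to $N$ and has size at most $\mu$ there. Let $\pi$ be the projection to $B^*_\mu$. Lemma 1(c), applied in $N$, gives $q\in i(B_\delta)$ that reduces $i[B_\delta]$ to $B^*_\mu$, with $\pi(q)=1$ and $q\wedge i(b)\ne0$.

Since $\pi(q\wedge a)=a$ for $a\in B^*_\mu$, the map $a\mapsto q\wedge a$ is injective on $B^*_\mu$. So for each $x\in B_\delta$ there is a unique $e(x)\in B^*_\mu$ with
$$q\wedge i(x)=q\wedge e(x).$$
The embedding $i$ preserves complements and joins of size less than $\delta$. By uniqueness, so does $e$. Also, $e$ fixes each $B_\alpha$ with $\alpha<\delta$ pointwise, and $e(b)\ne0$.

By $(\mathrm I_\mu)$ in $N$, there is a $\nu^*(\delta)$-retraction $g:B^*_\mu\to B^*_\delta$ in $N$ with $g(e(b))\ne0$. Since $\nu^*(\delta)>\delta$, the map $f=g\circ e$ proves the claim.

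For $(\mathrm I_\delta)$, let $\alpha<\delta$ and $b\ne0$, and take $f$ from the claim. By $(\mathrm I_\delta)$ in $N$, there is a $\nu(\alpha)$-retraction $r:B^*_\delta\to B_\alpha$ with $r(f(b))\ne0$. Then $r\circ f$ is the required retraction.

For $(\mathrm{II}_\delta)$, let $h$ be a system on an unbounded set $I\subseteq\delta$. Since $h\subseteq V_\delta$, it belongs to $N$ and is a system there. By $(\mathrm{II}_\delta)$ in $N$, it extends by maps $h^*_{\alpha\delta}:B^*_\delta\to B_\alpha$. Take any $f$ from the claim, and put $h_{\alpha\delta}=h^*_{\alpha\delta}\circ f$ for $\alpha\in I$. These maps extend $h$ to $I\cup\{\delta\}$. ∎

## 4. Proof of Theorem A

Let $B_\kappa=\mathrm{RO}(P_\kappa)$. We continue to use stars for images under an embedding $i$.

**Lemma 6.** *Let $\dot Q$ be a $P_\kappa$-name for a poset that is forced to add no bounded subsets of $\kappa$. Let $\eta=\beth_\eta$ exceed $\kappa$ and the rank of $\dot Q$. Then there is an $\eta$-supercompactness embedding $i:V\to N$ for $\kappa$ such that, in $N$:*

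* *$\kappa$ is active and $B^*_\kappa=\mathrm{RO}(P_\kappa*\dot Q)$;*
* *$i(B_\kappa)$ adds no subsets of $\eta$ over $B^*_\kappa$.*

*Proof.* Choose $i$ with $i(\ell)(\kappa)=(\dot Q,\eta)$. The starred chain agrees with the original one below $\kappa$, so (A1) holds at $\kappa$ in $N$. Since $V_\eta\subseteq N$, condition (A2) holds in $N$, and $\kappa$ is $\mu$-supercompact in $N$ for every $\mu<\eta$. As $|\mathrm{RO}(P_\kappa*\dot Q)|<\eta$, condition (A3) holds too.

Finally, $\nu^*(\kappa)>\eta$. So the second assertion follows from Lemma 5 at $\kappa$ and elementarity. ∎

### The chain condition

By Lemma 6, the set $S$ of active stages satisfies $\kappa\in i(S)$ for some $i$ with critical point $\kappa$. So $S$ is stationary.

Let $p_\delta\in P_\kappa$ be given for each $\delta\in S$. For such $\delta$ we have $\mathrm{RO}(P_\delta)\lessdot B_\delta\lessdot B_\kappa$. Choose $q_\delta\in P_\delta$ below the projection of $p_\delta$ to $\mathrm{RO}(P_\delta)$. Elements of $P_\delta$ are ordinals below $\delta$, so by Fodor's lemma $q_\delta$ has a constant value $q$ on a stationary set.

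Choose $\delta<\delta'$ in this set with $p_\delta\in P_{\delta'}$. Then $q\wedge p_\delta$ is nonzero, belongs to $P_{\delta'}$, and lies below the projection of $p_{\delta'}$ to $\mathrm{RO}(P_{\delta'})$. So $p_\delta$ and $p_{\delta'}$ are compatible. Thus $B_\kappa$ is $\kappa$-c.c.

Every element of $B_\kappa$ is therefore a join of fewer than $\kappa$ elements of $P_\kappa$, and so $B_\kappa=\bigcup_{\alpha<\kappa}B_\alpha$. By (1) there is a system $h$ on $\kappa$. For $\alpha\le\beta\le\rho<\kappa$, the map $h_{\alpha\rho}$ extends $h_{\alpha\beta}$. Since $\kappa$ is regular,
$$h_{\alpha\kappa}=\bigcup_{\alpha\le\beta<\kappa}h_{\alpha\beta}$$
is a $\nu(\alpha)$-retraction. This gives a system on $\kappa+1$, and Lemma 3 applies.

It remains to show that $B_\kappa$ forces $\kappa$ to be indestructibly supercompact and the least strongly compact cardinal. Let $G\subseteq B_\kappa$ be $V$-generic.

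### Indestructibility

Let $Q\in V[G]$ be ${<}\kappa$-directed closed, possibly trivial, and let $g\subseteq Q$ be $V[G]$-generic. We may assume that the underlying set of $Q$ is an ordinal $\rho$. By mixing with a name for the trivial poset, we may also assume $Q=\dot Q^G$ for a name $\dot Q$ as in Lemma 6.

Fix $\lambda\ge\kappa$. Choose $\eta=\beth_\eta$ above $\lambda$, $\rho$ and the rank of $\dot Q$, and take $i:V\to N$ from Lemma 6.

Force over $V[G][g]$ with the quotient of $i(B_\kappa)$ by $G*g$. This gives an $N$-generic filter $H\subseteq i(B_\kappa)$ extending $G*g$. Since $i$ fixes $B_\kappa$ pointwise, it lifts to $i:V[G]\to N[H]$.

Both $g$ and $i\restriction\rho$ belong to $N[H]$. So $i[g]$ belongs to $N[H]$, where it is a directed subset of $i(Q)$ of size less than $i(\kappa)$. Force below a lower bound of $i[g]$ to obtain a generic $K\subseteq i(Q)$. Then $i$ lifts again, to
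$$i:V[G][g]\to N[H][K].$$

In $V[G][g]$, enumerate the subsets of $\mathcal P_\kappa(\lambda)$ as $\vec X=\langle X_\xi:\xi<\zeta\rangle$ with $\zeta<\eta$. The set
$$Z=\{\xi<\zeta:\ i[\lambda]\in i(\vec X)_{i(\xi)}\}$$
belongs to $N[H][K]$, since $i\restriction\eta\in N$. By the closure of $i(Q)$, it belongs to $N[H]$. By Lemma 6, it belongs to $N[G][g]\subseteq V[G][g]$.

Hence $\{X_\xi:\xi\in Z\}=\{X:i[\lambda]\in i(X)\}$ belongs to $V[G][g]$, and it is a normal fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa(\lambda)$ there. So $\kappa$ is supercompact in $V[G][g]$.

### No smaller strongly compact cardinal

We use two standard facts. First, for inaccessible $\kappa$, forcing with initial segments adds a nonreflecting stationary subset of $\{\alpha<\kappa:\operatorname{cf}\alpha=\omega\}$, and adds no sequences of length less than $\kappa$. Second, no regular cardinal above a strongly compact cardinal has such a subset.

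Apply Lemma 6 to a name for this forcing, and lift to $i:V[G]\to N[H]$ as above. The models $N[H]$ and $N[G][g]$ have the same subsets of $\kappa$. So in $N[H]$, the cardinal $\kappa$ is regular and has a nonreflecting stationary set of ordinals of cofinality $\omega$.

If $\gamma<\kappa$ were strongly compact in $V[G]$, then $\gamma=i(\gamma)$ would be strongly compact in $N[H]$, contradicting the second fact. This proves Theorem A. ∎

## 5. Proofs of Theorems B and C

Let $\kappa$ be strongly compact. Let $T$ be the set of inaccessible $\alpha\le\kappa$ that are measurable or are limits of measurable cardinals. In this section, put $\nu(\alpha)=\min(T\setminus\alpha)$.

We build a chain $\langle C_\alpha:\alpha\le\kappa\rangle$ together with a single system $h$. Write $G_\alpha=G\cap C_\alpha$ for a generic $G$. The construction depends on a rule, specified later, that decides in $V[G_\alpha]$ whether $\alpha\in T\cap\kappa$ is *marked*. Only cardinals that are measurable in $V[G_\alpha]$ may be marked.

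* Let $C_0=\{0,1\}$.
* At a limit $\gamma$, let $C_\gamma=L(h\restriction\gamma)$, and extend $h$ by the coordinate maps.
* If $\alpha\notin T$, let $C_{\alpha+1}=C_\alpha$.
* If $\alpha\in T\cap\kappa$, let $C_{\alpha+1}=\mathrm{RO}(C_\alpha*\dot Q_\alpha)$. Here $\dot Q_\alpha$ names Prikry forcing for a normal measure on $\alpha$ if $\alpha$ is marked, and the trivial poset otherwise.

We must define $h_{\alpha,\alpha+1}$ in the last case. Let $p\in Q_\alpha$. By the Prikry lemma and the completeness of the measure, the elements of $\mathrm{RO}(Q_\alpha)$ that lie above a direct extension of $p$ form an $\alpha$-complete ultrafilter $U_p$. For the trivial poset, let $U_p=\{1\}$. Each name $\dot p$ for a condition thus gives an $\alpha$-retraction
$$b\mapsto[\![\,b/\dot G_\alpha\in U_{\dot p}\,]\!]$$
of $C_{\alpha+1}$ onto $C_\alpha$. Let $h_{\alpha,\alpha+1}$ be the retraction given by the top condition.

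Given $b\ne0$, we can choose $\dot p$ to lie below $b/\dot G_\alpha$ whenever the latter is nonzero. This shows $C_\alpha\lessdot_\alpha C_{\alpha+1}$. Induction and Lemma 2(d) now give
$$C_\alpha\lessdot_{\nu(\alpha)}C_\beta\qquad(\alpha\le\beta\le\kappa).\tag{3}$$

Prikry conditions with the same stem are compatible. So an element of $\mathrm{RO}(Q_\alpha)$ is determined by the set of stems of the conditions below it. Hence $|C_{\alpha+1}|\le|C_\alpha|^\alpha$ for $\alpha\in T\cap\kappa$, and by induction
$$|C_\alpha|\le2^{|\alpha|}\qquad(\omega\le\alpha\le\kappa).\tag{4}$$
We may therefore take $C_\alpha\in V_\kappa$ for $\alpha<\kappa$. Case (ii) of Lemma 3 applies with $\theta=\omega$. So it suffices to verify the desired conclusions in $V[G]$, for every generic $G\subseteq C_\kappa$.

**Lemma 7.** *Suppose $\alpha<\kappa$ is measurable in $V[G]$. Then $\alpha\in T$, $\alpha$ is unmarked, and $V[G]$ and $V[G_\alpha]$ have the same sets of rank below $\nu(\alpha+1)$.*

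*Proof.* By (4), $\nu(\alpha+1)$ is inaccessible in $V[G_{\alpha+1}]$. By (3) and Lemma 1(b), $V[G]$ and $V[G_{\alpha+1}]$ agree below this rank. So $\alpha$ is measurable in $V[G_{\alpha+1}]$. In particular, no Prikry sequence was added to $\alpha$, and $V[G_{\alpha+1}]=V[G_\alpha]$.

Clearly $\alpha$ is inaccessible in $V$. If $\alpha\notin T$, then $T\cap\alpha$ is bounded in $\alpha$. The chain is then eventually constant below $\alpha$, so $|C_\alpha|<\alpha$. Forcing of size less than $\alpha$ cannot make $\alpha$ measurable [LS], a contradiction. ∎

**Lemma 8.** *For any marking rule, $\kappa$ is strongly compact in $V[G]$.*

*Proof.* Fix $\lambda\ge\kappa$. In $V$, take $i:V\to N$ with critical point $\kappa$, and $s\in i(\mathcal P_\kappa(\lambda))$ with $i[\lambda]\subseteq s$. Since $V_{\kappa+1}\subseteq N$, we may identify $C^*_\kappa$ with $L(h\restriction\kappa)=C_\kappa$. Let
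$$r=h^*_{\kappa,i(\kappa)}:i(C_\kappa)\to C_\kappa.$$
This map is $\kappa$-complete in $N$. For $x\in C_\kappa$ and $\alpha<\kappa$,
$$h_{\alpha\kappa}(r(i(x)))=h^*_{\alpha,i(\kappa)}(i(x))=i(h_{\alpha\kappa}(x))=h_{\alpha\kappa}(x).$$
So $r(i(x))=x$.

For names $\dot X$ for subsets of $\mathcal P_\kappa(\lambda)^V$, define in $V[G]$
$$\dot X^G\in F\iff r\big([\![\check s\in i(\dot X)]\!]\big)\in G.\tag{5}$$
If $p\in G$ forces $\dot X\subseteq\dot Y$, then
$$i(p)\wedge[\![\check s\in i(\dot X)]\!]\le[\![\check s\in i(\dot Y)]\!].$$
Applying $r$ shows that $F$ is well defined and closed upwards.

Since $r$ is a homomorphism, $F$ is an ultrafilter. It is fine because $i[\lambda]\subseteq s$. For a sequence in $V$ of fewer than $\kappa$ names, the corresponding sequence of Boolean values in (5) belongs to $N$, and $r$ preserves its meet. By genericity, $F$ is closed under intersections of length less than $\kappa$.

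For $\lambda=\kappa$, pushing $F$ forward by $x\mapsto\sup x$ gives an equally complete ultrafilter on $\kappa$ containing every tail. So $\kappa$ remains regular. The ultrafilters $F$, for all $\lambda$, now witness that $\kappa$ is strongly compact. ∎

**Proof of Theorem B.** Mark every $\alpha\in T\cap\kappa$ that is measurable in $V[G_\alpha]$. By Lemma 7, $V[G]$ has no measurable cardinal below $\kappa$. By Lemma 8, $\kappa$ is strongly compact there. Apply Lemma 3. ∎

**Proof of Theorem C.** We may assume that there is no measurable cardinal above $\kappa$. Otherwise, iterate a normal measure on the least such cardinal $\delta$ through the ordinals. The union of the images of $V_\delta$ is an inner model elementarily extending $V_\delta$, and we work in that model.

Say that $\alpha$ has a *gap at* $\lambda>\alpha$ if $\alpha$ is $\lambda$-strongly compact but not $\lambda$-supercompact. Mark $\alpha\in T\cap\kappa$ exactly when, in $V[G_\alpha]$, it is measurable and has no gap at any $\lambda<\nu(\alpha+1)$.

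By Lemma 7, every measurable cardinal of $V[G]$ below $\kappa$ has a gap in $V[G]$. By (4) and [LS], $V[G]$ has no measurable cardinal above $\kappa$. So level by level inequivalence follows once we show that $\kappa$ is supercompact in $V[G]$.

Suppose it is not. By Lemma 8, $\kappa$ has a gap at some $\lambda$ in $V[G]$. In $V$, choose $\eta=\beth_\eta>\lambda$ and an $\eta$-supercompactness embedding $i:V\to N$ for $\kappa$. The model $N$ has no measurable cardinal in $(\kappa,\eta)$, so $\nu^*(\kappa+1)\ge\eta$. Since $N[G]$ and $V[G]$ agree below rank $\eta$, the gap at $\lambda$ exists in $N[G]$. So $\kappa$ is unmarked there.

Choose $p\in G$ forcing over $N$ that stage $\kappa$ is trivial. Below $p$, the algebras $C^*_{\kappa+1}$ and $C_\kappa$ coincide. With $r$ as in Lemma 8, we therefore have
$$p\wedge r(x)=p\wedge h^*_{\kappa+1,i(\kappa)}(x).$$
So the map $x\mapsto p\wedge r(x)$ preserves joins of size $\lambda$.

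Define $F$ by (5), using $s=i[\lambda]$. Let $\dot f$ name a choice function on the nonempty members of $\mathcal P_\kappa(\lambda)^V$. The values
$$b_\xi=[\![\,i(\dot f)(\check s)=i(\xi)\,]\!]\qquad(\xi<\lambda)$$
form a sequence in $N$ with join $1$. Hence $p\le\bigvee_{\xi<\lambda}r(b_\xi)$, and some $r(b_\xi)$ lies in $G$. Thus $\dot f^G$ is constant on a set in $F$. So $F$ is normal, and $\kappa$ is $\lambda$-supercompact in $V[G]$. This contradicts the gap at $\lambda$.

Finally, suppose GCH holds in $V$, and let $\mu$ be an infinite cardinal of $V[G]$. Put $\beta=\min(\mu+1,\kappa)$. By (3), every subset of $\mu$ in $V[G]$ lies in $V[G_\beta]$. By (4), these subsets are given by at most $|C_\beta|^\mu\le(\mu^+)^V$ names. So GCH holds in $V[G]$. Lemma 3 completes the proof. ∎
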